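\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,bbm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbbm{1}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\KL}{{\rm KL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\def\proof{\noindent {\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}

\title{Optimal approximation of $L_p$ unit balls via random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
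\maketitle

\begin{abstract}
Let $q>p\geq 1$, and let $X$ be a random vector in $\R^d$ with $\|\inr{X,v}\|_{L_q}\leq L\|\inr{X,v}\|_{L_p}$ for every $v$. We show that
$$
N=(c/\eps)^{\max\{2,\frac{q}{q-p}\}}L^{\frac{pq}{q-p}}\left(d\log(2p)+\log(1/\delta)\right)
$$
independent copies of $X$ yield a $1\pm\eps$ approximation of its $L_p$ unit ball with probability $1-\delta$, where $c$ is an absolute constant. If $L$ is at least ten times its gaussian value, this is optimal up to $\log(2p)$ and a constant that depends only on $q/p$. The factor $\log(2p)$ is also needed when $3\leq d\leq 2^p$, and when $q=2p$ and $\eps$ is small.

The upper bound comes from a result that requires no norm equivalence. For every measure with finite $p$-th moments, a trimmed mean estimates $\E|\inr{X,v}|^p$ in all directions at once, and up to an absolute constant its error in each direction is the best possible for that direction alone.
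\end{abstract}

\section{Introduction}
Let $X$ be distributed according to a probability measure $\mu$ on $\R^d$, and for $p\geq1$ consider the convex set
$$
B(L_p(\mu))=\left\{v\in\R^d:\E|\inr{X,v}|^p\leq1\right\}.
$$
Its polar is the $L_p$ centroid body of $\mu$, one of the main tools in the study of log-concave measures (see \cite{BGVV}). We are interested in recovering $B(L_p(\mu))$ from independent copies $X_1,...,X_N$ of $X$. A sample reveals nothing about very rare events, so some restriction on the tails is needed.

\begin{Definition}
For $1\leq p<q<\infty$ and $L\geq1$, let ${\cal M}(p,q,L,d)$ be the class of probability measures on $\R^d$ for which $\|\inr{X,v}\|_{L_q}\leq L\|\inr{X,v}\|_{L_p}<\infty$ for every $v\in\R^d$.
\end{Definition}

\begin{Question}\label{qu}
What is the smallest $N=N^*(p,q,L,d,\eps,\delta)$ for which there is a mapping $\Phi$ such that, for every $\mu\in{\cal M}(p,q,L,d)$, with probability at least $1-\delta$,
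\begin{equation}\label{eq:goal}
\left|\Phi\left((X_i)_{i=1}^N,v\right)-\E|\inr{X,v}|^p\right|\leq\eps\,\E|\inr{X,v}|^p\quad\text{for every }v\in\R^d\,?
\end{equation}
\end{Question}

When $p>2$, the empirical mean needs about $d^{p/2}$ points (see \cite{GR,V}). Mendelson discovered that discarding the largest terms in each direction makes the dependence on $d$ linear.

\begin{Theorem}\label{thm:M}\cite{M}
Let $p\geq2$ and $q\geq2p$, and let $\mu\in{\cal M}(p,q,L,d)$ be isotropic and absolutely continuous. If $N\geq c_1^pd\eps^{-2}\log(2/\eps)$, then a trimmed sum satisfies \eqref{eq:goal} with probability at least $1-2\exp(-c_2\eps^2N/\log^2(2/\eps))$. If $q>2p$, the logarithm in the probability may be omitted. The constants may depend on $L$ and $q-2p$.
\end{Theorem}

The logarithm in the sample size has since been removed in several cases. For $p=2$ this was done by Abdalla and Zhivotovskiy \cite{AZ} and by Oliveira and Rico \cite{OR}. Bartl and Mendelson did so for log-concave measures in \cite{BM1}. They did so again in \cite{BM2}, under an $L_4-L_2$ equivalence and bounded moments of order $4(p-1)$, with a chaining procedure that is given the $L_2$ metric up to a constant.

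The closest result to ours is due to Oliveira, Rico and Thompson \cite{ORT}. For integer $p$, and under an $L_q-L_2$ equivalence with constant $\kappa$, they give a dimension-free estimate of the tensor $\E X^{\otimes p}$. In the isotropic case the error is $c(p)\kappa^p((d+\log(1/\delta))/N)^{\min\{1/2,1-p/q\}}$. Thus, for even $p$, the dependence on $d$, $\eps$ and $\delta$ in Theorem \ref{thm:upper} below is known. The tensor does not determine $B(L_p(\mu))$ for other values of $p$.

Here we treat all real $q>p\geq1$, identify the dependence on $p$ and $L$, and prove lower bounds. We then remove the norm equivalence altogether.

\begin{framed}
Let $0<\theta\leq1/4$ and $m=\lceil\theta N\rceil-1$. Denote by $y_1^*\geq...\geq y_N^*$ the numbers $|\inr{X_i,v}|^p$ in non-increasing order, and set
$$
\Psi_{p,\theta}(v)=\frac1N\sum_{j=m+1}^Ny_j^*,\qquad
\Psi^\circ_{p,\theta}(v)=\frac1{N-2m}\sum_{j=m+1}^{N-m}y_j^*.
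$$
\end{framed}
The first functional is the one used in \cite{M}, and the second is the usual trimmed mean. Throughout,
$$
K=L^{pq/(q-p)}\qquad\text{and}\qquad s=\max\left\{2,\frac q{q-p}\right\}.
$$

\begin{Theorem}\label{thm:upper}
There are absolute constants $c_0,c_1,c_2$ with the following property. Let $\mu\in{\cal M}(p,q,L,d)$, $0<\eps<1$ and $\theta=(c_0\eps)^s/K$. If $\theta N\geq c_1d\log(2p)$, then $\Psi_{p,\theta}$ satisfies \eqref{eq:goal} with probability at least $1-\exp(-c_2\theta N)$.
\end{Theorem}

For the lower bound, let $L_{p,q}\sim\sqrt{q/p}$ be the ratio between the $L_q$ and $L_p$ norms of a standard gaussian variable.

\begin{Theorem}\label{thm:lower}
There is a constant $c>0$, depending only on $q/p$, with the following property. Let $d\geq3$, $L\geq10L_{p,q}$, $\eps\leq c$ and $\delta\leq1/4$.
\begin{description}
\item{$(a)$} $N^*\geq cK\eps^{-s}(d+\log(1/\delta))$.
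\item{$(b)$} If $d\leq2^p$, or if $q=2p$ and $\eps\leq e^{-p}$, then $N^*\geq cK\eps^{-s}(d\log(2p)+\log(1/\delta))$.
\end{description}
For $p\neq2$, both bounds hold even if $\mu$ is known to be symmetric, isotropic and absolutely continuous. In that case $c$ depends on $\min\{|p-2|,1\}$ as well.
\end{Theorem}

In this range of parameters, the answer to Question \ref{qu} is therefore
$$
N^*\sim_{p,q}L^{\frac{pq}{q-p}}\cdot\frac{d+\log(1/\delta)}{\eps^{\max\{2,q/(q-p)\}}}.
$$

A minimax bound says little about a given measure or a given direction. Our main result addresses both, and its error is expressed through the following parameters.

\begin{Definition}
For an integrable random variable $Y$, let
$$
\cE_\theta(Y)=\inf\left\{\|Y_1\|_{L_1}+\sqrt\theta\|Y_2\|_{L_2}:Y=Y_1+Y_2\right\},\qquad
\cE^\circ_\theta(Y)=\inf_{a\in\R}\cE_\theta(Y-a).
$$
\end{Definition}

\begin{Theorem}\label{thm:main}
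There are absolute constants $c_1,c_2,c_3$ with the following property. Let $p\geq1$, let $\mu$ be any probability measure on $\R^d$ with finite $p$-th moments, and assume that $\theta N\geq c_1d\log(2p)$. With probability at least $1-\exp(-c_2\theta N)$, for every $v\in\R^d$,
\begin{align}
\left|\Psi^\circ_{p,\theta}(v)-\E|\inr{X,v}|^p\right|&\leq c_3\,\cE^\circ_\theta\left(|\inr{X,v}|^p\right),\label{eq:main1}\\
\left|\Psi_{p,\theta}(v)-\E|\inr{X,v}|^p\right|&\leq c_3\,\cE_\theta\left(|\inr{X,v}|^p\right).\label{eq:main2}
\end{align}
On the same event, both estimates remain true after any $c_2\theta N$ sample points are changed arbitrarily.
\end{Theorem}

In particular, take $\theta\sim(d\log(2p)+\log(1/\delta))/N$, provided that this is at most $1/4$. Then, with probability $1-\delta$, the error of $\Psi^\circ_{p,\theta}$ in every direction is at most
$$
c\sqrt{{\rm var}\left(|\inr{X,v}|^p\right)\cdot\frac{d\log(2p)+\log(1/\delta)}N}.
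$$
By the case $q=2p$ of Theorem \ref{thm:lower}$(b)$, for every $p$ and every $d\geq3$ no procedure can replace $d\log(2p)$ here by a quantity of smaller order. Moreover, $\cE_\theta^\circ$ is the right error for each measure and each direction separately.

\begin{Proposition}\label{prop:local}
Fix $\mu$, $v$, $\theta$ and $0<\lambda\leq1/2$. There is a probability measure $\nu$ with $1/2\leq d\nu/d\mu\leq3/2$ such that, under $\mu$ or under $\nu$, any given estimator of $\E|\inr{X,v}|^p$ errs by at least $\frac\lambda2\cE_\theta^\circ(|\inr{X,v}|^p)$ with probability at least $\frac14\exp(-\lambda^2\theta N)$. Here $\cE^\circ_\theta$ is computed under $\mu$.
\end{Proposition}

Direction-dependent accuracy was studied for the mean in \cite{LM}, and optimality for each distribution on the line in \cite{DLSV}. When $p$ is even, sums of $p$-th powers are polynomials in $v$, and a variance bound for the median of means can also be obtained by the VC method of \cite{D}.

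The range $q<2p$ is useful even for measures that have all moments. It shows that for log-concave measures and fixed $\eps$, the factor $c_1^p$ in Theorem \ref{thm:M} should be $e^{(1+o(1))p}$.

\begin{Corollary}\label{cor:lc}
Let $\mu$ be centred and log-concave. For a suitable $\theta=\theta(p,\eps)$, $\Psi_{p,\theta}$ satisfies \eqref{eq:goal} with probability at least $1-\delta$ once
$$
N\geq c\min\left\{4^p,\,e^{p+c\sqrt{p\log(2/\eps)}}\right\}\frac{d+\log(1/\delta)}{\eps^2}.
$$
If $\eps,\delta\leq1/4$, then in every dimension, a procedure that succeeds for all isotropic log-concave measures requires $N\geq c'e^p$.
\end{Corollary}

We write $\PP_Ng=\frac1N\sum_{i=1}^Ng(X_i)$ and $[x]_b=\max\{-b,\min\{x,b\}\}$. Unless stated otherwise, $c,C,c_1,...$ and the constants implicit in $\lesssim$ and $\sim$ are absolute. We often use the volumetric estimate: in a normed space of dimension $D$, a $\rho$-separated subset of a ball of radius $r$ has at most $(1+2r/\rho)^D$ points.

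The proof of Theorem \ref{thm:main} has two parts. Section \ref{sec:chain} shows that it is enough to approximate each function in a suitable Orlicz norm and, at the same time, on most of the sample. Section \ref{sec:signs} constructs such approximations for the functions $|\inr{v,\cdot}|^p-1$, each divided by its own norm. The lower bounds are proved in Section \ref{sec:lower}.

\section{Chaining with truncation}\label{sec:chain}
Fix $0<\Delta<1$ for which $k=\Delta N\geq1$. Let $H(t)=t^2$ for $|t|\leq1$ and $H(t)=2|t|-1$ otherwise. This function is convex, it is superadditive on $\R_+$, and $\lambda H(t)\leq H(\lambda t)\leq\lambda^2H(t)$ for $\lambda\geq1$. Set
$$
\|g\|=\inf\{b>0:\E H(g/b)\leq\Delta\},\qquad\|g\|_{(r)}=\big\||g|^r\big\|^{1/r}\quad(r\geq1).
$$
These are the Luxemburg norms of $H(t)$ and $H(|t|^r)$, and they are monotone in $|g|$. Since $H(t)\leq\min\{2|t|,t^2\}$,
\begin{equation}\label{eq:K}
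\Delta\|g\|\leq2\cE_\Delta(g).
\end{equation}
If $\|g\|\leq b$, then by the definition of $H$,
\begin{equation}\label{eq:basic}
\PP(|g|>b)\leq\Delta,\qquad\E[g]_b^2\leq b^2\Delta,\qquad\E|g-[g]_b|\leq b\Delta.
\end{equation}
By Jensen's inequality, replacing $|g|$ by its average on a set $A$, and by zero elsewhere, does not increase the norm. Hence
\begin{equation}\label{eq:avg}
\frac1{\mu(A)}\int_A|g|\,d\mu\leq\frac{\|g\|}{\|\IND_A\|}.
\end{equation}

\begin{framed}
Let $\cN(g,b)=|\{i:|g(X_i)|>b\}|$. Given the sample, we say that $g$ is \emph{$(b,l)$-small} if
$$
\|g\|\leq b\qquad\text{and}\qquad\cN(g,b)\leq lk.
$$
\end{framed}
If $|g|\leq|g_1|+|g_2|$ and each $g_i$ is $(b_i,l_i)$-small, then $g$ is $(b_1+b_2,l_1+l_2)$-small.

\begin{Lemma}\label{lem:single}
If $\|g\|\leq b$ and $x>0$, then with probability at least $1-3e^{-x}$,
$$
\cN(g,b)\leq2k+x\qquad\text{and}\qquad|\PP_N[g]_b-\E g|\leq b(2k+x)/N.
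$$
\end{Lemma}
\proof By \eqref{eq:basic}, $\E\exp(\cN(g,b))\leq e^{2k}$. Let $W=[g]_b/b$. Since $e^t\leq1+t+t^2$ on $[-1,1]$, we have $\E\exp(\pm(W-\E W))\leq e^\Delta$. The claim follows from Markov's inequality and the last part of \eqref{eq:basic}.
\endproof

The next lemma is an affine-invariant form of the counting lemma of Oliveira and Rico \cite{OR}. The averaging argument is of PAC-Bayesian type, as in \cite{CG,Z}. In a finite-dimensional space of functions, almost surely all the elements that vanish $\mu$-almost everywhere vanish on the sample, so we identify them with $0$.

\begin{Lemma}\label{lem:count}
Let $r\geq1$ and let $F\subset L_r$ be a subspace of dimension $D\leq k$. With probability at least $1-e^{-k}$, every $z\in F$ satisfies $\cN(z,2\|z\|_{(r)})\leq8k$.
\end{Lemma}
\proof Let $B$ be the unit ball of $(F,\|\cdot\|_{(r)})$, and normalize the Lebesgue measure so that $B$ has volume one. For $w\in2B$ we have $\PP(|w|>2)\leq\Delta$, and thus $\E\exp(\cN(w,2))\leq e^{2k}$. With probability at least $1-e^{-k}$,
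$$
\int_{2B}\exp(\cN(w,2))\,dw\leq2^De^{3k}\leq e^{4k}.
$$
On that event, Jensen's inequality gives $\int_{z+B}\cN(w,2)\,dw\leq4k$ for every $z\in B$. If $|z(X_i)|>2$, then by the symmetry of $B$ we have $|w(X_i)|>2$ on at least half of $z+B$. Therefore $\cN(z,2)\leq8k$.
\endproof

We now chain, lowering the truncation level at each step in the spirit of Ossiander \cite{O}.

\begin{Lemma}\label{lem:chain}
Let $\kappa\geq1$, and let $(G_j)_{j\geq0}$ be fixed sets of functions with $|G_j|\leq e^{(j+1)k}$. With probability at least $1-12e^{-k}$, the following holds for every $g$ with $\|g\|\leq1$. If for each $j\geq0$ there is $g_j\in G_j$ for which $g-g_j$ is $(2^{-j},\kappa(j+1))$-small, then
$$
\cN(g,3)\lesssim\kappa k\qquad\text{and}\qquad|\PP_N[g]_3-\E g|\lesssim\kappa\Delta.
$$
\end{Lemma}
\proof Set $G_{-1}=\{0\}$ and $b_j=2^{2-j}$. Apply Lemma \ref{lem:single}, with $b=b_j$ and $x=3(j+1)k$, to all the elements of $G_j-G_{j-1}$ of norm at most $b_j$. Apply it also, with $b=2$ and $x=3k$, to the elements of $G_0$ of norm at most $2$. The total failure probability is at most $\sum_{j\geq0}6e^{-(j+1)k}\leq12e^{-k}$.

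On the remaining event, $\cN(g,3)\leq\cN(g_0,2)+\cN(g-g_0,1)\leq(\kappa+5)k$. Put $g_{-1}=0$, $t_{-1}=3$ and $t_j=2^{-j}$ for $j\geq0$. Then $\|g_j-g_{j-1}\|\leq t_{j-1}+t_j\leq b_j$. The function
$$
[g-g_{j-1}]_{t_{j-1}}-[g-g_j]_{t_j}-[g_j-g_{j-1}]_{b_j}
$$
is bounded by $2b_j$, and it vanishes wherever the first two truncations have no effect. It is therefore nonzero on at most $(2\kappa+5)(j+1)k$ sample points, and
$$
\left|\PP_N[g-g_{j-1}]_{t_{j-1}}-\PP_N[g-g_j]_{t_j}-\E(g_j-g_{j-1})\right|\lesssim\kappa(j+1)2^{-j}\Delta.
$$
Sum over $j\geq0$. The series telescopes, because $t_j\to0$ and, by \eqref{eq:basic}, $\E|g-g_j|\leq2t_j$.
\endproof

\section{Signs and scales}\label{sec:signs}
If $|f|^p-1$ is small, then $f$ is close to a \emph{sign}, that is, a measurable function with values in $\{-1,1\}$. We first show that exponentially many signs serve an entire subspace, at all levels of accuracy. The second half of the proof adapts the antipodality argument of Danzer and Gr\"unbaum \cite{DG}.

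\begin{Lemma}\label{lem:signs}
Let $E\subset L_1$ be a subspace of dimension at most $d$, and let $\eta>0$. There is a set $S$ of at most $50^d$ signs such that for every $f\in E$,
$$
\min_{\xi\in S}\|f-\xi\|\leq81\left(\big\||f|-1\big\|+\eta\right).
$$
\end{Lemma}
\proof For a sign $\xi$, let $r(\xi)=\eta+\inf_{f\in E}\|\xi-f\|$. Choose $\xi_1,\xi_2,...$ as follows. As long as the set
$$
U_j=\{\xi:\|\xi-\xi_i\|>80r(\xi)\text{ for all }i<j\}
$$
is nonempty, select $\xi_j\in U_j$ with $r(\xi_j)\leq2\inf_{U_j}r$. Suppose that the process stops. Then every sign $\xi$ is within $80r(\xi)$ of a selected one, and the estimate follows by taking $\xi={\rm sgn}f$, with ${\rm sgn}\,0=1$. It remains to bound the number of steps.

Write $r_j=r(\xi_j)$ and $\delta_{ij}=\|\xi_i-\xi_j\|$, and fix $f_j\in E$ with $\|\xi_j-f_j\|\leq r_j$. Note that $\delta_{ij}=2\|\IND_{A_{ij}}\|$, where $A_{ij}=\{\xi_i\neq\xi_j\}$. For $i<j$ we have $r_i\leq2r_j$, and so
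$$
\delta_{ij}>80r_j\geq40\max\{r_i,r_j\}.
$$

We claim that the numbers $\delta_{ij}$ meet at most $2\cdot7^d$ of the intervals $(2^l,2^{l+1}]$. Consider the unit vectors $u_{ij}=(\xi_i-\xi_j)/\delta_{ij}$. If $\delta_{i'j'}\leq\delta_{ij}/2$, then
$$
\|u_{ij}-u_{i'j'}\|\geq\frac2{\delta_{ij}}\big\|\IND_{A_{ij}\setminus A_{i'j'}}\big\|\geq1-\frac{\delta_{i'j'}}{\delta_{ij}}\geq\frac12.
$$
Also, $u_{ij}$ is within $1/20$ of $(f_i-f_j)/\delta_{ij}\in E$. Take one pair from each interval that is met and has $l$ of a given parity. This produces a $2/5$-separated subset of the ball of radius $21/20$ in $E$, and the claim follows from the volumetric estimate.

Now fix one such interval $(t,2t]$, and let $J$ be a finite set of indices $j\geq2$ for which $\min_{i<j}\delta_{ij}\in(t,2t]$. Then $r_j\leq t/40$ for $j\in J$, and $\delta_{ij}>t$ for distinct $i,j\in J$. Given such a pair, set
$$
\ell(g)=\frac1{\mu(A_{ij})}\int_{A_{ij}}\xi_ig\,d\mu.
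$$
By \eqref{eq:avg}, $|\ell(f_l-\xi_l)|\leq1/20$ for all $l\in J$. Hence $|\ell|\leq21/20$ on $P={\rm conv}\{\pm f_l:l\in J\}$, while $\ell(f_i-f_j)\geq19/10$. The points $(f_j)_{j\in J}$ are thus $1$-separated in the norm whose unit ball is $P$, and $|J|\leq3^d$. The number of steps is at most $1+2\cdot21^d\leq50^d$.
\endproof

Once a sign $\xi$ is fixed, $|f|^p-1=\varphi(h)$, where $h=\xi f-1$ and
$$
\varphi(x)=|1+x|^p-1.
$$
Let $F\subset L_p$ be a subspace of dimension $D\geq1$. A \emph{scale} is a number $\sigma=2^l$ with $l\in\mathbb{Z}$. We call the pair $(h,\sigma)$ \emph{admissible} if $h\in F$, $\|h\|\leq\sigma$ and $\|\varphi(h)\|\leq\sigma$. For $|x|>4$ we have $\varphi(x)\geq(|x|-2)^p$, so $|x|^p\leq4^{p-1}|x|+2^p|\varphi(x)|$ for all $x$. Admissible pairs therefore satisfy
\begin{equation}\label{eq:pnorm}
\|h\|_{(p)}\leq4\sigma^{1/p}.
\end{equation}

\begin{Theorem}\label{thm:scales}
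There is an absolute constant $c$ such that if $k\geq cD\log(2p)$, then with probability at least $1-ce^{-k}$ every admissible pair satisfies
$$
\cN(\varphi(h),3\sigma)\leq ck\qquad\text{and}\qquad\left|\PP_N[\varphi(h)]_{3\sigma}-\E\varphi(h)\right|\leq c\Delta\sigma.
$$
\end{Theorem}

There are infinitely many scales, so one cannot treat them separately. However, $\varphi$ is almost homogeneous near zero and near infinity, and the transition between the two regimes matters at only a few scales. Fix $0<\eps\leq1$, and set
$$
\rho=\frac{\eps^2}{4p^2},\qquad R=\rho^{-3p},\qquad Z=\{x\in\R:\rho\leq|x|\leq1/\rho\}.
$$
We call $\sigma$ \emph{critical} if $\|\IND_{\{h\in Z\}}\|>\sigma/R$ for some admissible pair $(h,\sigma)$.

\begin{Lemma}\label{lem:critical}
There are at most $(2p/\eps)^{cD}$ critical scales.
\end{Lemma}
\proof Suppose first that $p\leq2$. Let $e_1,...,e_D$ be an Auerbach basis of $(F,\|\cdot\|)$ and put $u=\sum|e_i|$. Then $\|u\|\leq D$, and $|h|\leq\|h\|u$ for $h\in F$. A critical scale thus satisfies $H(R/\sigma)\PP(u\geq\rho/\sigma)>\Delta$. On the other hand, summing over all scales and using $H(t/2)\leq H(t)/2$,
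$$
\sum_\sigma H(R/\sigma)\PP(u\geq\rho/\sigma)\leq2\E H(Ru/\rho)\leq2(DR/\rho)^2\Delta.
$$
So there are at most $2D^2\rho^{-14}$ critical scales.

Now let $p>2$ and $\Lambda=(20R/\rho)^4$. Suppose that $\sigma_1,...,\sigma_n$ are critical and that $\sigma_{i+1}\geq\Lambda\sigma_i$. Let $h_i$ be the corresponding functions, let $A_i=\{h_i\in Z\}$, and let $\ell_i(h)$ be the average of $h\,{\rm sgn}\,h_i$ on $A_i$. Then $\ell_i(h_i)\geq\rho$. Applying \eqref{eq:avg} to $h_j$ and to $|h_j|^p$, and using \eqref{eq:pnorm},
$$
|\ell_i(h_j)|\leq\min\left\{R\sigma_j/\sigma_i,\ 4(R\sigma_j/\sigma_i)^{1/p}\right\}.
$$
The matrix with entries $(\sigma_i/\sigma_j)^{3/4}\ell_i(h_j)$ has diagonal entries at least $\rho$, and its other entries are at most $4R\Lambda^{-|i-j|/4}$ in absolute value. It is strictly diagonally dominant, so $h_1,...,h_n$ are linearly independent and $n\leq D$. Hence the number of critical scales is at most $D\lceil\log_2\Lambda\rceil\lesssim Dp\log(1/\rho)$.
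\endproof

We also need some pointwise estimates. Let $\varphi_0(x)=p[x]_1+|x|^p-[|x|^p]_1$.

\begin{Lemma}
For all $x,z\in\R$,
\begin{align}
\big||x+z|^p-|x|^p\big|&\leq3\eps|x|^p+(2p|z|/\eps)^p,\label{eq:e1}\\
|\varphi(x+z)-\varphi(x)|&\leq6\eps|\varphi(x)|+6p|z|+(2p|z|/\eps)^p,\label{eq:e2}\\
|\varphi(x)-\varphi_0(x)|&\leq\eps\left(|x|+|x|^p+R\IND_Z(x)\right),\label{eq:e3}\\
|x|^p&\leq|x|+2|\varphi(x)|+R\IND_Z(x).\label{eq:e4}
\end{align}
\end{Lemma}
\proof If $|z|\leq\eps|x|/p$, then \eqref{eq:e1} follows from the mean value theorem. Otherwise, both $|x|$ and $|x+z|$ are at most $2p|z|/\eps$.

For \eqref{eq:e2}, let $y=\max\{1,|1+x|\}$. The case $|z|>\eps y/p$ is handled in the same way. In the other case, the left-hand side is at most $ep|z|y^{p-1}$. This is at most $6p|z|$ if $y^p\leq2$, and at most $e\eps y^p\leq6\eps\varphi(x)$ if $y^p>2$.

On $Z$, each of $|x|^p$, $|\varphi|$ and $|\varphi_0|$ is at most $(2/\rho)^p\leq\eps R/2$. If $|x|<\rho$, then $\varphi_0(x)=px$ and $|\varphi(x)-px|\leq p^2x^2\leq\eps|x|$. If $|x|>1/\rho$, then $|\varphi(x)-\varphi_0(x)|\leq3p|x|^{p-1}\leq\eps|x|^p$ and $\varphi(x)\geq|x|^p/2$. This proves \eqref{eq:e3} and \eqref{eq:e4}.
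\endproof

\noindent{\bf Proof of Theorem \ref{thm:scales}.} We work on the event that Lemma \ref{lem:count} holds for both $r=1$ and $r=p$. For each $\eps$ we construct fixed sets $G(\eps)$ and $U(\eps)$, of cardinality at most $(2p/\eps)^{c_1D}$, such that $\|u\|\leq1$ for $u\in U(\eps)$ and the following holds.
\begin{framed}
If $l\geq1$ and every $u\in U(\eps)$ is $(1,l)$-small, then for each admissible pair there is $g'\in G(\eps)$ for which $\varphi(h)/\sigma-g'$ is $(c_2\eps,c_2l)$-small.
\end{framed}
This is enough. Indeed, take $\eps=2^{-j}/c_2$, so that both cardinalities are at most $e^{(j+1)k}$. By Lemma \ref{lem:single} with $x=2(j+1)k$, with probability at least $1-6e^{-k}$ the hypothesis holds for all $j\geq0$, with $l=2j+4$. Lemma \ref{lem:chain}, applied to $g=\varphi(h)/\sigma$, then gives the theorem.

By the choice of $\rho$, for $z\in F$,
\begin{equation}\label{eq:small}
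\begin{split}
\|z\|\leq\rho&\ \Longrightarrow\ p|z|\text{ is }(\eps,8)\text{-small},\\
\|z\|_{(p)}\leq\rho&\ \Longrightarrow\ (2p|z|/\eps)^p\text{ is }(\eps,8)\text{-small}.
\end{split}
\end{equation}
Call a scale \emph{exceptional} if it is critical or belongs to $[\rho/2,R]$. By Lemma \ref{lem:critical}, there are at most $(2p/\eps)^{cD}$ such scales.

\emph{Exceptional scales.} For each of them, take a $\rho$-net of the set of admissible $h$ with respect to the norm $\max\{\|h\|/\sigma,\|h\|_{(p)}/\sigma^{1/p}\}$. By \eqref{eq:pnorm}, $(9/\rho)^D$ points of that set suffice. For each net point $h'$, put $\varphi(h')/\sigma$ in both $G(\eps)$ and $U(\eps)$. The required property follows from \eqref{eq:e2}, with $x=h'$ and $z=h-h'$, and from \eqref{eq:small}.

\emph{All other scales.} Let $(h,\sigma)$ be admissible, with $\sigma$ not exceptional. Set
$$
h_1=h/\sigma,\qquad h_2=h/\sigma^{1/p},\qquad\chi=(R/\sigma)\IND_{\{h\in Z\}}.
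$$
The function $h_1$ is $(2,8)$-small, and $\chi$ is $(1,8)$-small. To see the latter, note that $\|\chi\|\leq1$ because $\sigma$ is not critical. If $\sigma>R$ then $\chi\leq1$, and if $\sigma<\rho/2$ then $\chi$ vanishes unless $|h_1|>2$. Moreover, $\||h_2|^p\|\leq4$ by \eqref{eq:e4}.

Let $W$ be a $\rho$-net of $\{w\in F:\|w\|\leq1\}$ in the norm $\|\cdot\|$, and let $W'$ be a $\rho$-net of $\{w\in F:\||w|^p\|\leq4\}$ in the norm $\|\cdot\|_{(p)}$. We may take each of them of cardinality at most $(9/\rho)^D$, and neither depends on $\sigma$. For $w\in W$, $w'\in W'$ and $t\in[0,\infty]$, define
$$
g_t=p[w]_t+|w'|^p-[|w'|^p]_t,\qquad u_t=p[|w|]_t+[|w'|^p]_t.
$$
The function $u_t$ is continuous and non-decreasing in $t$, and $\|u_\infty\|\leq5p$. Also, $|g_t-g_{t'}|\leq u_t-u_{t'}$ for $t'\leq t$. Choose successively $0=t_0<...<t_n=\infty$ so that $\E H((u_{t_{i+1}}-u_{t_i})/\eps)\leq\Delta$, with equality except possibly at the last step. By superadditivity, $n\leq1+(5p/\eps)^2$. For every pair $(w,w')$, put the functions $g_{t_i}$ in $G(\eps)$, and put $|w'|^p/4$ and the functions $(u_{t_{i+1}}-u_{t_i})/\eps$ in $U(\eps)$.

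Now let $w$ and $w'$ approximate $h_1$ and $h_2$, and let $t=1/\sigma\in[t_i,t_{i+1}]$. Observe that
$$
\varphi_0(h)/\sigma=p[h_1]_t+|h_2|^p-[|h_2|^p]_t,
$$
and that $y\mapsto[y]_t$ and $y\mapsto y-[y]_t$ are $1$-Lipschitz. By \eqref{eq:e3} and \eqref{eq:e1},
$$
\left|\frac{\varphi(h)}\sigma-g_{t_i}\right|\leq\eps\left(|h_1|+\chi+7|w'|^p\right)+p|h_1-w|+2\left(\frac{2p|h_2-w'|}\eps\right)^p+(u_{t_{i+1}}-u_{t_i}).
$$
Each term on the right is $(C\eps,Cl)$-small, which completes the construction.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:main}.} We begin with an observation on trimming. Let $y\in\R^N$ and $z\in[-b,b]^N$ differ in at most $m$ coordinates. Once the $m$ largest and the $m$ smallest coordinates of $y$ are deleted, the remaining ones lie in $[-b,b]$. Their sum is within $4bm$ of $\sum z_i$, so their average is within $6\theta b$ of $\frac1N\sum z_i$. If $y\geq0$, the same bound holds when only the $m$ largest coordinates are deleted and the sum is divided by $N$.

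Let $\Delta=\theta/C_0$ for a large absolute constant $C_0$, and fix $\eta>0$. Apply Lemma \ref{lem:signs} to $E=\{\inr{v,\cdot}:v\in\R^d\}$. For each $\xi\in S$, apply Theorem \ref{thm:scales} to the span of $\xi E$ and the constants, whose dimension is at most $d+1$. If $c_1$ is large enough, the total failure probability is at most $c50^de^{-k}\leq e^{-k/2}$.

Given $f=\inr{v,\cdot}$, set $g=|f|^p-1$. Since $||f|-1|\leq|g|$, there is $\xi\in S$ for which $h=\xi f-1$ satisfies $\|h\|\leq81(\|g\|+\eta)$. As $\varphi(h)=g$, the pair $(h,\sigma)$ is admissible for some $\sigma\leq162(\|g\|+\eta)$. Even if $k$ sample points are changed, the observed values of $g$ differ from $([g(X_i)]_{3\sigma})_{i=1}^N$ in at most $(c+1)k\leq m$ coordinates. Apply the observation to $g$ with $b=3\sigma$, and to $1+g$ with $b=1+3\sigma$. It follows that for all $v$,
$$
\left|\Psi^\circ_{p,\theta}(v)-\E|f|^p\right|\leq C\theta(\|g\|+\eta),\qquad
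\left|\Psi_{p,\theta}(v)-\E|f|^p\right|\leq C\theta(1+\|g\|+\eta).
$$
The events on which these inequalities hold decrease as $\eta\downarrow0$, so we may take $\eta=0$ with the same probability bound.

By homogeneity, for every $a>0$ the two errors are at most $C\theta\||f|^p-a\|$ and $C\theta(a+\||f|^p-a\|)$. By continuity, the same is true for $a=0$. Now \eqref{eq:main1} and \eqref{eq:main2} follow from \eqref{eq:K}, since negative values of $a$ do not decrease $\cE_\theta(|f|^p-a)$ below its value at $a=0$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:upper}.} Let $Y=|\inr{X,v}|^p$ and $r=q/p$, so that $\|Y\|_{L_r}\leq L^p\E Y$. If $r\geq2$, H\"older's inequality gives
$$
\|Y\|_{L_2}^2\leq(\E Y)^{\frac{r-2}{r-1}}\|Y\|_{L_r}^{\frac r{r-1}}\leq K(\E Y)^2.
$$
If $r<2$, splitting $Y$ at the level $\theta^{-1/r}\|Y\|_{L_r}$ gives $\cE_\theta(Y)\leq2\theta^{1-1/r}\|Y\|_{L_r}$. In both cases $\cE_\theta(Y)\leq2(K\theta)^{1/s}\E Y=2c_0\eps\E Y$, and \eqref{eq:main2} applies.
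\endproof

\section{Lower bounds}\label{sec:lower}
In this section $g$ is a standard gaussian variable, $m_r=\E|g|^r$, and $I_\mu(v)=\int|\inr{x,v}|^pd\mu$. The image of a measure $\nu$ under $x\mapsto tx$ is $D_t\nu$. We use standard properties of the Kullback--Leibler divergence (see \cite{T}): it is jointly convex, it does not increase under random maps, and it is at most the $\chi^2$-divergence.

\vskip0.3cm
\noindent{\bf Proof of Proposition \ref{prop:local}.} Let $Y=|\inr{v,\cdot}|^p$. The functional $\cE_\theta$ is an equivalent norm on $L_1(\mu)$. By the Hahn--Banach theorem, there is a function $u$ with
$$
|u|\leq1,\qquad\E u^2\leq\theta,\qquad\E u=0,\qquad\E uY=\cE^\circ_\theta(Y).
$$
Let $\nu=(1+\lambda u)\mu$. The two means of $Y$ differ by $\lambda\cE_\theta^\circ(Y)$, and $\KL(\nu|\mu)\leq\lambda^2\theta$. The claim follows from the Bretagnolle--Huber inequality, $\mu^N(A)+\nu^N(A^c)\geq\frac12\exp(-N\KL(\nu|\mu))$.
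\endproof

We call $\mu$ and $\nu$ \emph{separated} if $|I_\mu(v)-I_\nu(v)|>\eps(I_\mu(v)+I_\nu(v))$ for some $v$. The next lemma is a standard form of Fano's inequality.

\begin{Lemma}\label{lem:fano}
Let $M\geq1$, and let $\mu_0,...,\mu_M$ be pairwise separated, with $\KL(\mu_j|\mu_0)\leq\kappa$. If $\delta\leq1/4$ and one procedure satisfies \eqref{eq:goal} with probability at least $1-\delta$ under each $\mu_j$, then $4\kappa N\geq\log(M/\delta)$.
\end{Lemma}
\proof The sets $A_j$ of samples on which the procedure succeeds for $\mu_j$ are disjoint. Hence $\mu_0^N(A_j)\leq\delta/M$ for some $j\geq1$, while $\mu_j^N(A_j)\geq3/4$. It follows that $N\kappa\geq\frac34\log(M/\delta)-\log2\geq\frac14\log(M/\delta)$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:lower}.} We use three finite families of measures. Each measure will satisfy the norm equivalence with a constant strictly smaller than $L$, and will have $I_\mu(v)>0$ for $v\neq0$. Multiplying $X$ by a random sign and adding a small independent gaussian vector preserves the norm equivalence and the separation, and does not increase the divergences. If the members of a family share their matrix of second moments, a single linear map then makes them all isotropic. Thus, for the last assertion of the theorem it is enough to match second moments.

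The first two families depend on parameters $0<\beta\leq1$ and $0<\eta\leq1/2$. Set $\alpha=\beta^{q/(q-p)}/K$, and note that
\begin{equation}\label{eq:alpha}
\alpha\leq10^{-p}\qquad\text{and}\qquad\alpha^{p/q}=\alpha L^p/\beta.
\end{equation}
Both families will satisfy $\kappa\leq8\alpha\eta^2$, and they will be separated when $\beta\eta\geq C_1\eps$, where $C_1$ depends only on the parameters allowed in the theorem. We take $(\beta,\eta)=(1,C_1\eps)$ if $q\geq2p$, and $(\beta,\eta)=(2C_1\eps,1/2)$ otherwise. Lemma \ref{lem:fano} then gives
\begin{equation}\label{eq:fano}
N^*\geq cK\eps^{-s}\log(M/\delta).
\end{equation}

\vskip0.2cm
\noindent\emph{Part $(a)$.} Let $U\subset S^{d-2}$ be nonempty, with $\log(4|U|)\gtrsim d$ and $|\inr{u,u'}|\leq c_*$ for distinct $u,u'\in U$. Here $c_*$ is a small absolute constant. Put $\sigma^2=1/(3q)$. For $u\in\R^{d-1}$ with $|u|\leq1$, let $\nu_u$ be the law of $(1,\sigma W_u)\in\R^d$, where $W_u$ is gaussian with mean $\eta u$ and covariance ${\rm Id}-\eta^2u\otimes u$. Thus $\E W_u\otimes W_u={\rm Id}$. Let $\gamma$ be the centred, rotation invariant gaussian measure with $I_\gamma(v)=b|v|^p$, where $b=40\alpha/\beta$. For $u\in U\cup\{0\}$, set
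$$
\mu_u=(1-5\alpha)\gamma+\alpha\nu_u+4\alpha D_\omega\nu_{-u}.
$$
In general we take $\omega=0$. For the isotropic case we take $\omega=1/2$, and then the second moments do not depend on $u$. By convexity, $\KL(\mu_u|\mu_0)\leq-\frac{5\alpha}2\log(1-\eta^2)\leq5\alpha\eta^2$.

Gaussian hypercontractivity \cite{N} gives $\|x+yg\|_{L_q}^2\leq x^2+qy^2$. Hence, for a unit vector $v=(t,w)$,
$$
\|\inr{v,\cdot}\|_{L_q(\nu_u)}^2\leq(|t|+\sigma|w|)^2+q\sigma^2|w|^2\leq(1+1/q)t^2+(1+2q)\sigma^2|w|^2\leq1+1/q.
$$
So the $p$-th and $q$-th moments of $\inr{v,\cdot}$ under $\nu_u$ are at most $2$. By \eqref{eq:alpha},
$$
\|\inr{v,\cdot}\|_{L_q(\mu_u)}^p\leq L_{p,q}^pb+(10\alpha)^{p/q}\leq\left(\tfrac1{10}+\tfrac14\right)L^pb,\qquad\text{while}\qquad I_{\mu_u}(v)\geq\tfrac b2.
$$
This proves the norm equivalence.

For the separation, let $\psi(x,y)=\E|1+x+yg|^p$. If $|x|,|y|\leq1/(3p)$, then
$$
p/4\leq\partial_x\psi(x,y)\leq Cp.
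$$
The upper bound holds because $|1+x+yg|^{p-1}\leq e^{(1+|g|)/3}$. For the lower bound, pair $g$ with $-g$. The sum of the two derivatives is nonnegative, and it is at least $p(1+x)^{p-1}\geq2p/3$ when $|g|\leq2$.

Fix $u\in U$ and let $v_\pm=(1,\pm\sigma u)$. For $u'\in U\cup\{0\}$, write $\rho=\inr{u,u'}$ and $y=\sigma^2\sqrt{1-\eta^2\rho^2}$. Then
$$
I_{\mu_{u'}}(v_+)-I_{\mu_{u'}}(v_-)=\alpha(1-4\omega^p)\left(\psi(\sigma^2\eta\rho,y)-\psi(-\sigma^2\eta\rho,y)\right).
$$
The last factor is at least $p\sigma^2\eta/2$ when $u'=u$. Otherwise, for a suitable $c_*$, it is at most $p\sigma^2\eta/4$ in absolute value. So for $u'\neq u$ and one of the vectors $v_\pm$,
$$
|I_{\mu_u}(v_\pm)-I_{\mu_{u'}}(v_\pm)|\gtrsim|1-4\omega^p|\,\alpha\eta\,p/q,
$$
while both moments are $\lesssim\alpha/\beta$. Part $(a)$ now follows from \eqref{eq:fano}.

\vskip0.2cm
In view of $(a)$, we may assume in the proof of $(b)$ that $p$ exceeds a large constant that depends only on $q/p$.

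\vskip0.2cm
\noindent\emph{Part $(b)$ for $d\leq2^p$.} Let $n=\lfloor(d-1)/2\rfloor$, $m=\lfloor p^{1/5}\rfloor$ and $\lambda=p^{-1/2}$. Choose $n$ orthogonal planes in $\R^d$, and in the $j$-th plane let $w_{jl}$, $1\leq l\leq m$, be the unit vector at angle $\pi l/m$. Let $e_0,e_1$ be unit vectors that span the orthogonal complement of the planes, with $e_0=e_1$ if $d$ is odd. Put $x_{jl}=(1-\lambda)e_0+\lambda w_{jl}$, and define
$$
\nu=\frac1n\sum_{j,l}\delta_{x_{jl}},\qquad\zeta=\frac13\Big(\delta_{e_0}+\delta_{e_1}+\frac1{nm}\sum_{j,l}\delta_{w_{jl}}\Big).
$$
The measure $\nu$ has mass $m$. The atoms of $\zeta$ have mass at least $4^{-p}$, so $\zeta$ satisfies the norm equivalence with constant $4$. We claim that
\begin{equation}\label{eq:wall}
\|\inr{v,\cdot}\|_{L_q(\nu)}^p\leq33I_\zeta(v).
\end{equation}
Normalize so that $I_\zeta(v)=1/3$, and let $W_j=\max_l|\inr{w_{jl},v}|$. Then $|\inr{e_0,v}|\leq1$, $\sum_jW_j^p\leq nm$ and $W_j\leq4$. Also,
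$$
|\inr{x_{jl},v}|\leq1+\lambda\left(|\inr{w_{jl},v}|-1\right).
$$
Suppose that $W_j>1+\lambda$. Since $q\lambda\leq p/6$ and $\log W_j\geq(W_j-1)/3$,
$$
\sum_l|\inr{x_{jl},v}|^q\leq me^{p(W_j-1)/6}\leq mW_j^pe^{-\sqrt p/6}\leq W_j^p/m.
$$
Suppose instead that $W_j\leq1+\lambda$. Then each term of that sum is at most $e^{q/p}$. For all but two values of $l$,
$$
|\inr{w_{jl},v}|\leq\frac{\cos(\pi/m)}{\cos(\pi/2m)}W_j\leq(1-m^{-2})W_j\leq1-\frac1{2m^2},
$$
and the corresponding terms are at most $\exp(-p\lambda/2m^2)\leq1/m$. Altogether, $\int|\inr{x,v}|^qd\nu\leq2e^{q/p}+2\leq4e^{q/p}$, which proves \eqref{eq:wall}.

Choose $\tau$ with $\tau^p=b=1000\alpha/\beta$. For a word $a\in\{1,...,m\}^n$, let $\nu_a=\frac1n\sum_j\delta_{x_{ja_j}}$, and set
$$
\mu_0=\tfrac12D_\tau\zeta+\alpha(\nu+4D_{1/2}\nu)+(\tfrac12-5\alpha m)\delta_0,\qquad
\mu_a=\mu_0+\alpha\eta(\nu_a-4D_{1/2}\nu_a+3\delta_0).
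$$
These are probability measures with the same second moments, and $\chi^2(\mu_a|\mu_0)\leq8\alpha\eta^2$. By \eqref{eq:alpha} and \eqref{eq:wall}, each of them satisfies
$$
\|\inr{v,\cdot}\|_{L_q}^p\leq\left(4^pb+33(6\alpha)^{p/q}\right)I_\zeta(v)\leq\tfrac14L^pbI_\zeta(v),\qquad
\|\inr{v,\cdot}\|_{L_p}^p\geq\tfrac12bI_\zeta(v).
$$

Let $v_a=e_0+\sum_jw_{ja_j}$. Then $|\inr{x_{jl},v_a}|^p$ equals $1$ if $l=a_j$, and it is at most $1/m$ otherwise. Therefore
$$
I_{\mu_a}(v_a)-I_{\mu_0}(v_a)=\alpha\eta(1-2^{2-p}).
$$
If $a'$ agrees with $a$ in at most $n/2$ places, then $I_{\mu_{a'}}(v_a)-I_{\mu_0}(v_a)$ is at most $1/2+1/m$ times this quantity. All these moments are $\lesssim\alpha/\beta$, so the measures are separated when $\beta\eta\geq C\eps$. At most $2^nm^{n/2}$ words agree with a given word in more than $n/2$ places. A greedy choice thus gives $M\geq(\sqrt m/2)^n$ suitable words, and \eqref{eq:fano} holds with $\log M\gtrsim d\log p$.

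\vskip0.2cm
\noindent\emph{Part $(b)$ for $q=2p$ and $\eps\leq e^{-p}$.} Recall that $m_r\sim(r/e)^{r/2}$ for $r\geq1$. Define
$$
h_0(t)=|t|^p\IND_{\{|t|\leq2\sqrt p\}}-(a_0+a_1t^2)\IND_{\{|t|\leq1\}},
$$
where $a_0,a_1$ are chosen so that $\E h_0(g)=\E g^2h_0(g)=0$. Then $|a_0|+|a_1|\lesssim pm_p=o(\sqrt{m_{2p}})$. Also, $\E|g|^{2p}\IND_{\{|g|>2\sqrt p\}}\leq m_{2p+2}/(4p)\leq\frac34m_{2p}$. For large $p$ it follows that
$$
\E h_0(g)|g|^p\geq m_{2p}/5,\qquad\E h_0^2(g)\leq4m_{2p},\qquad|h_0|\leq2(4p)^{p/2}.
$$
Let $h=50\eps(m_p/m_{2p})h_0$, so that $|h|\leq C\eps e^{p/2}\leq1/2$. Put $\alpha=8m_{2p}/(m_p^2L^{2p})\leq1$, and let $\gamma_d$ be the standard gaussian measure. For $u\in S^{d-1}$, set
$$
\mu_0=(1-\alpha)\delta_0+\alpha\gamma_d,\qquad\mu_u=(1-\alpha)\delta_0+\alpha\left(1+h(\inr{u,\cdot})\right)\gamma_d.
$$
These measures have the same second moments. For each marginal, the ratio between the $2p$-th moment and the square of the $p$-th moment is at most $6m_{2p}/(\alpha m_p^2)=\frac34L^{2p}$. Moreover, $\KL(\mu_u|\mu_0)\leq\alpha\E h^2(g)\lesssim\eps^2/K$.

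We have $I_{\mu_u}(u)-I_{\mu_0}(u)\geq10\eps\alpha m_p$. If $\rho=\inr{u,u'}$, the Cauchy--Schwarz inequality and hypercontractivity give
$$
|I_{\mu_{u'}}(u)-I_{\mu_0}(u)|\leq\alpha\|h(g)\|_{L_2}\big\||g|^p\big\|_{L_{1+\rho^2}}\lesssim\eps\alpha m_p\left(\frac{1+\rho^2}2\right)^{p/2}.
$$
The left-hand side is therefore at most $5\eps\alpha m_p$ when $1-\rho^2\geq A/p$, for a large absolute constant $A$. All these moments are at most $\frac32\alpha m_p$, so such measures are separated.

Finally, let $u=(1,w)/|(1,w)|$, where $w$ runs over a maximal $2\sqrt{A/p}$-separated subset of the Euclidean unit ball of $\R^{d-1}$. Then $1-\rho^2\geq|w-w'|^2/4\geq A/p$, and $M\geq(p/4A)^{(d-1)/2}$. Lemma \ref{lem:fano} completes the proof.
\endproof

\noindent{\bf Proof of Corollary \ref{cor:lc}.} We use two classical facts. By Gr\"unbaum's lemma (see \cite{BGVV}), a centred log-concave variable takes each sign with probability at least $1/e$. By Borell's inequality \cite{B}, if $Y\geq0$ has a log-concave density, then $(\E Y^r/\Gamma(r+1))^{1/r}$ is non-increasing in $r>0$.

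Let $q=(1+a)p$ with $0<a\leq1$. Conditioning on the sign of $\inr{X,v}$ shows that the norm equivalence holds with
$$
L^q=e^a\,\Gamma(q+1)/\Gamma(p+1)^{q/p}\lesssim(1+a)^q.
$$
For $a=1$, Stirling's formula gives $K\lesssim4^p/\sqrt p$. In general, $K=L^{q/a}$ and $(1+a)\log(1+a)\leq a+a^2/2$, so the parameter $\theta$ in Theorem \ref{thm:upper} satisfies
$$
1/\theta\leq e^{p+pa/2}(C/\eps)^{1+1/a}.
$$
The upper bound follows by taking $a=1$ or $a=\min\{1,\sqrt{\log(2/\eps)/p}\}$.

For the lower bound we may assume that $p$ is large. Let $Y$ have the density $\frac12e^{-|t|}$. Obtain $Y'$ by conditioning $Y$ on $|Y|\leq p$ and multiplying by the factor $\tau=1+O(p^2e^{-p})$ that restores the variance. Then $\E|Y'|^p/\E|Y|^p\to1/2$ as $p\to\infty$, by the central limit theorem for gamma variables, so the two laws are separated. Their divergence is at most
$$
-\log(1-e^{-p})+\tau-1-\log\tau\lesssim e^{-p}.
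$$
Normalize the variance, append $d-1$ independent gaussian coordinates, and apply Lemma \ref{lem:fano} with $M=1$.
\endproof

\section{Concluding Remarks}
The error in \eqref{eq:main1} and the threshold $d\log(2p)$ are optimal up to absolute constants, in the sense explained in the introduction. Within the class ${\cal M}(p,q,L,d)$, one factor is left undecided. If $d>2^p$, and either $q\neq2p$ or $\eps>e^{-p}$, our upper and lower bounds differ by $\log(2p)$, and we do not know whether it is needed there. The lower bounds also do not cover $L<10L_{p,q}$. Finally, Corollary \ref{cor:lc} identifies the best exponential rate in $p$ for a bound that holds in all dimensions, but it does not show that $e^pd$ points are necessary when $d$ is large.

\end{document}
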